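\documentclass[a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{stmt}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\mbD}{\mathbb{D}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\mbY}{\mathbb{Y}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
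\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfu}{\mathfrak{u}}

\begin{document}

\title[The Arithmetic Fundamental Lemma for $n=3$]{On the Arithmetic Fundamental Lemma for $n=3$\\ without quasi-canonical lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
The Arithmetic Fundamental Lemma (AFL) was conjectured by W.~Zhang in \cite{zhang1}, where he also settles the case $n=3$. Mihatsch \cite{mih1} shortens that proof, for $q\geq 5$, by moving the problem to the Lie algebra, and E.~Chen \cite{chen} extends an equivalent identity to the spherical Hecke algebra. These arguments take their intersection numbers from the theory of quasi-canonical lifts and the formulas of Gross and Keating \cite{gross,GK,keating}. The AFL is now known for all $n$ and all odd $p$ by global methods, see \cite{zhang3,MZ,zhiyu}.

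In this note, we prove the AFL for $n=3$ and all odd $q$ without these tools. The geometric side is an intersection of two divisors on a formal disc. A single first-order calculation gives their degrees and splits them into pieces that are linear or Eisenstein. Two such pieces of different degrees meet with multiplicity equal to the smaller degree, and a substitution that preserves both sides of the AFL rules out equal degrees. On the analytic side we count ideals in a quadratic order and read off the derivative from a factor $1+T$ of their generating polynomial. Apart from the basic facts recalled below, we only need the deformation theories of Lubin--Tate and Grothendieck--Messing.

Section 2 contains the passage to the Lie algebra, for all $n\leq q$, and Section 3 the case $n=3$. This plan is that of \cite{mih1}. Further sources are named in Remark \ref{rmkcredit}.

\subsection{Statement of the AFL}
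Our conventions agree with \cite{mih1}. Let $F/F_0$ be an unramified quadratic extension of $p$-adic fields, $p\neq 2$, with conjugation $a\mapsto \bar a$ and normalized valuation $v$. Put $\eta(a)=(-1)^{v(a)}$. Let $\mcO=\mcO_{F_0}$ have uniformizer $\pi$ and residue field $\mbF_q$, so that $|\pi|=q^{-1}$, and choose $\tau\in\mcO_F^\times$ with $\bar\tau=-\tau$. We write $W=\mcO_{\breve F}$ for the integers of the completed maximal unramified extension and $\mbF$ for its residue field.

Let $J=\diag(-\pi,1,\ldots,1)$ and $x^\dagger=J^{-1}\,{}^t\bar x J$ for $x\in M_n(F)$. Inside $M_n(F)$ we have
$$U=\{g\mid g^\dagger g=1\},\quad \mfu=\{x\mid x^\dagger=-x\},\quad S=\{\gamma\mid \bar\gamma\gamma=1\},\quad \mfs=\{y\mid \bar y=-y\}.$$
We embed $GL_{n-1}$ in the upper left corner of $GL_n$ and set $e={}^t(0,\ldots,0,1)$. A matrix is \emph{regular semi-simple} if both $e$ and ${}^te$ are cyclic vectors for it. Equivalently, its $GL_{n-1}$-conjugacy class is closed and its stabilizer is trivial \cite[\S 2.1]{zhang1}. Two regular semi-simple matrices \emph{match} if they are $GL_{n-1}(F)$-conjugate. For regular semi-simple $y\in M_n(F)$, the transfer factor and the orbital integral are
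$$\begin{aligned}
\omega(y)&=\eta\big(\det(e,ye,\ldots,y^{n-1}e)\big),\\
O_y(s)&=\int_{GL_{n-1}(F_0)}1_{M_n(\mcO_F)}(h^{-1}yh)\,\eta(\det h)|\det h|^s\,dh,
\end{aligned}$$
where $GL_{n-1}(\mcO)$ has volume $1$. We put $\partial O_y=O_y'(0)$.

Let $\mbY/\mbF$ be the formal $\mcO$-module of dimension $1$ and height $2$, with a principal polarization $\lambda$. Its endomorphism ring is the maximal order $\mcO_D=\varpi\mcO_F\oplus\mcO_F$ of a quaternion division algebra $D$. Here $\varpi^2=\pi$ and $\varpi a=\bar a\varpi$ for $a\in F$, and $\mcO_F$ acts on $\Lie\mbY$ through $\mcO_F\to\mbF$. The Rosati involution $*$ is the main involution of $D$. We write $N(\phi)=\phi^*\phi$ and $v_D(\phi)=v(N(\phi))$. Let $\mcY/W$ be the canonical lift of $\mbY$, that is, the one to which the $\mcO_F$-action lifts. A bar, as in $\bar\mbY$ or $\bar\mcY$, indicates the conjugate $\mcO_F$-action.

The Rapoport--Zink space $\mcN_n$ over $\Spf W$ classifies principally polarized formal $\mcO$-modules with a compatible $\mcO_F$-action of signature $(1,n-1)$, together with an $\mcO_F$-linear quasi-isogeny to $\mbX_n=\mbY\times\bar\mbY^{n-1}$ modulo $\pi$ which respects the polarizations. It is formally smooth of relative dimension $n-1$, and $\mcN_2\cong\Spf W[[t]]$, see \cite{RZ,VW,mih2}. Let $\mcX_n$ be its universal object. A matrix $x\in M_n(F)$ defines the quasi-endomorphism
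$$\tilde x=\diag(\varpi,1,\ldots,1)\,x\,\diag(\varpi^{-1},1,\ldots,1)\in M_n(D)$$
of $\mbX_n$, and $\dagger$ corresponds to the Rosati involution. Let $\Delta_x\subset\mcN_{n-1}\times_W\mcN_n$ be the locus where $\tilde x$ lifts to a homomorphism $\mcX_{n-1}\times\bar\mcY\to\mcX_n$, and let $\Delta=\Delta_1$. For $g\in U$, this is the graph of a morphism $\mcN_{n-1}\to\mcN_n$, and we set $\langle\Delta,\Delta_g\rangle=\chi(\mcO_\Delta\otimes^{\mathbb L}\mcO_{\Delta_g})$. For every $x$, the first projection gives
\begin{equation}\label{locus}
\Delta\cap\Delta_x\cong\big(\text{locus in $\mcN_{n-1}$ where $\tilde x$ lifts to }\End(\mcX_{n-1}\times\bar\mcY)\big).
\end{equation}
We call $x$ \emph{non-degenerate} if this is an artinian scheme, possibly empty.

\begin{stmt}[AFL, group version]\label{aflgrp}
If $\gamma\in S$ matches $g\in U$, then
$$-\omega(\gamma)\,\partial O_\gamma=\log(q)\,\langle\Delta,\Delta_g\rangle.$$
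\end{stmt}

\begin{stmt}[AFL, Lie algebra version]\label{afllie}
If $y\in\mfs$ matches a non-degenerate $x\in\mfu$, then
$$-\omega(y)\,\partial O_y=\log(q)\len(\Delta\cap\Delta_x).$$
\end{stmt}

\begin{thm}\label{main}
Let $n=3$. Then all regular semi-simple elements of $U$ and of $\mfu$ are non-degenerate, and Statements \ref{aflgrp} and \ref{afllie} hold.
\end{thm}

\section{Reduction to the Lie algebra}
The idea of comparing the two statements by a Cayley transform is due to W.~Zhang. It is carried out in \cite{mih1} for $q\geq n+2$. We use that both sides only depend on the algebra $\mcO_F[x]$, a point of view found in \cite{mih1,mih2}. For a similar reduction under the bound $q\geq n$, see \cite{zhang3}.

\begin{lem}\label{lemcayley}
Let $x\in M_n(F)$ be regular semi-simple with integral characteristic polynomial. Let $\kappa,\kappa'\in\mcO_F$ be such that $\kappa+\kappa'$ and $\det(x-\kappa)$ are units. Then $x'=(x+\kappa')(x-\kappa)^{-1}$ is regular semi-simple, and
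$$\Delta\cap\Delta_{x'}=\Delta\cap\Delta_x,\qquad O_{x'}(s)=O_x(s),\qquad \omega(x')=\omega(x).$$
\end{lem}
\begin{proof}
We have $x'=1+(\kappa+\kappa')(x-\kappa)^{-1}$. By Cayley--Hamilton, each of $x-\kappa$ and $(x-\kappa)^{-1}$ is an integral polynomial in the other. So $\mcO_F[x']=\mcO_F[x]$. This algebra determines whether $e$ and ${}^te$ are cyclic, the locus \eqref{locus}, and the set of $h$ with $h^{-1}xh$ integral. It also determines $\omega(x)$, because $e,xe,\ldots,x^{n-1}e$ is a basis of the lattice $\mcO_F[x]e$.
\end{proof}

\begin{thm}\label{thmreduct}
If $q\geq n$, then Statement \ref{afllie} is equivalent to Statement \ref{aflgrp} for all non-degenerate $g$. Moreover, if all regular semi-simple elements of $\mfu$ are non-degenerate, then so are those of $U$.
\end{thm}
\begin{proof}
Both $\Delta$ and $\Delta_g$ are regular of dimension $n-1$, and the ambient space is regular of dimension $2n-2$. If $g$ is non-degenerate, then the $n-1$ local equations of $\Delta_g$ form a system of parameters on $\Delta$, hence a regular sequence. So $\langle\Delta,\Delta_g\rangle=\len(\Delta\cap\Delta_g)$, as in \cite[Proposition 4.2]{RTZ}.

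Consider a matching pair. If its characteristic polynomial is not integral, then the orbital integral vanishes and \eqref{locus} is empty. Otherwise the determinant condition of Lemma \ref{lemcayley} excludes at most $n$ residue classes of $\kappa$.

For a pair in $S\times U$, take $\kappa'=\kappa$ with $\kappa\bar\kappa=1$, which allows $q+1>n$ classes. For a pair in $\mfs\times\mfu$, take $\kappa'=\bar\kappa$ with $\kappa+\bar\kappa$ a unit, which allows $q^2-q>n$ classes. The identities
$$\frac{g^{-1}+\kappa^{-1}}{g^{-1}-\kappa^{-1}}=-\frac{g+\kappa}{g-\kappa},\qquad \frac{-x+\kappa}{-x-\bar\kappa}=\left(\frac{x+\bar\kappa}{x-\kappa}\right)^{-1}$$
show that the transformed pair lies in $\mfs\times\mfu$, respectively in $S\times U$. It still matches, and Lemma \ref{lemcayley} gives all claims.
\end{proof}

\section{The Lie algebra version for $n=3$}
Since $q\geq 3$, it suffices to prove the assertions of Theorem \ref{main} about $\mfu$. So let $n=3$ and let $x\in\mfu$ be regular semi-simple.

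\subsection{Quaternionic coordinates}
Write
$$x=\begin{pmatrix} z&u\\ u'&\tau\nu\end{pmatrix}=\begin{pmatrix}\tau\mu-f_2&f_1&j_1\\ \pi\bar f_1&\tau\mu+f_2&j_2\\ \pi\bar j_1&-\bar j_2&\tau\nu\end{pmatrix},\qquad \mu,\nu\in F_0,\quad f_2\in\tau F_0,$$
and define $f=\varpi f_1+f_2$ and $j=\varpi j_1+j_2$ in $D$. Note that $f^*=-f$. We identify $F^2$ with the right $F$-vector space $D$ by means of the basis $\varpi,1$. Then $z-\tau\mu$ is left multiplication by $f$, the column $u$ is $j$, and $u'(w)$ is the $F$-component of $-j^*w$.

As $e$ is cyclic, $j$ and $fj$ are linearly independent. Hence
\begin{equation}\label{ab}
j^{-1}fj=\tau a+\varpi b\qquad\text{with } a\in F_0,\ b\in F^\times.
\end{equation}
In the basis $j\tau^{-1},\ j\varpi b\tau^{-2}$ of $D$, the matrix $x$ becomes
\begin{equation}\label{match}
y=\tau\begin{pmatrix}\mu+a&c&1\\ 1&\mu-a&0\\ -N(j)\tau^{-2}&0&\nu\end{pmatrix},\qquad c=\pi b\bar b\tau^{-2}.
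\end{equation}
Thus $y\in\mfs$ matches $x$, and $\omega(y)=1$. Observe that $v(c)$ is odd and $f^2=\tau^2(a^2+c)$.

Since $y$ has trivial stabilizer, any other match of $x$ in $\mfs$ is $h^{-1}yh$ with $h\in GL_2(F_0)$. This conjugation multiplies $\omega(y)O_y(s)$ by $|\det h|^{-s}$. We will see that $O_y(0)=0$, so it is enough to consider \eqref{match}.

If no $GL_2(F)$-conjugate of $x$ is integral, then $O_y(s)=0$, and $\Delta\cap\Delta_x$ is empty because $\tilde x\notin M_3(\mcO_D)$. Otherwise the invariants $\tau\nu$, $\operatorname{tr}z=2\tau\mu$, $\det(z-\tau\mu)=N(f)$ and $u'u=-N(j)$ are integral. We may therefore assume that $\mu,\nu\in\mcO$ and $f,j\in\mcO_D$. Then $a,c\in\mcO$ by \eqref{ab}.

\subsection{Lifting homomorphisms}
Let $B$ be a complete noetherian local $W$-algebra with residue field $\mbF$, and let $X_1,X_2,X_3$ be deformations of $\mbY$ over $B$. We use two standard results.

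\smallskip
\emph{Lubin--Tate theory} (\cite{LT}, \cite[\S 12]{HG}). The universal deformation $X$ of $\mbY$ lives over $R=W[[t]]$. It can be defined over $\mcO[[t]]$ in such a way that $[\pi](\xi)\equiv t\xi^q$ modulo $(\pi,\xi^{q+1})$. For a $p$-adic field $K$, the deformation ring of a formal $\mcO_K$-module of height $1$ over $\mbF$ is $\mcO_{\breve K}$.

\smallskip
\emph{Grothendieck--Messing theory} (\cite{messing}; for $\mcO$-modules and their duals see \cite[\S 3]{ACZ} and the appendix of \cite{mih2}). There are functorial exact sequences
$$0\to\Fil X_i\to\mbD(X_i)\to\Lie X_i\to 0$$
of free $B$-modules of ranks $1,2,1$. Let $I\subset B$ be an ideal of square zero. A homomorphism $X_1\to X_2$ over $B/I$ induces a map $\mbD(X_1)\to\mbD(X_2)$, compatibly with composition and base change. It lifts to $B$ if and only if this map preserves $\Fil$. A principal polarization of $X_1$ over $B/I$ induces an alternating form on $\mbD(X_1)$, and lifts if and only if $\Fil X_1$ is isotropic.

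\smallskip
For $\phi\in D$, let $I(\phi)=I(\phi;X_1,X_2)\subset B$ be the ideal of the closed locus where $\phi$ lifts to a homomorphism $X_1\to X_2$, see \cite[Proposition 2.9]{RZ}. It commutes with base change, and it is a proper ideal if and only if $\phi\in\mcO_D$. A line is always isotropic, so $\lambda$ lifts to every deformation of $\mbY$. Taking duals then gives
\begin{equation}\label{dual}
I(\phi;X_1,X_2)=I(\phi^*;X_2,X_1).
\end{equation}

\begin{lem}\label{lemkey}
Let $\phi\in\mcO_D$. The ideal $I=I(\phi;X_1,X_2)$ is principal. For every homomorphism $\alpha:X_2\to X_3$ over $B$, with reduction $\alpha_0\in\mcO_D$,
$$I(\alpha_0\phi;X_1,X_3)+I^2=\Lie(\alpha)\,I+I^2.$$
\end{lem}
\begin{proof}
Consider the thickening $B/I^2\to B/I$. After choosing bases, the map $\Fil X_1\to\Lie X_2$ induced by $\phi$ is an element $o(\phi)\in I/I^2$. For $I^2\subset I'\subset I$, it vanishes modulo $I'$ exactly if $\phi$ lifts over $B/I'$. So $o(\phi)$ generates $I/I^2$, and $I$ is principal by Nakayama's lemma. In the same way, $o(\alpha_0\phi)=\Lie(\alpha)\,o(\phi)$ generates $(I(\alpha_0\phi)+I^2)/I^2$.
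\end{proof}

\subsection{Geometric side}
For any non-zero $j,f\in D$ with $f^*=-f$, let $\mcZ(j)$ and $\mcE(f)$ be the closed formal subschemes of $\Spf R$ defined by the principal ideals $I(j;\mcY,X)$ and $I(f;X,X)$.

\begin{lem}\label{lemserre}
For the elements $j,f$ attached to $x$, we have $\Delta\cap\Delta_x\cong\mcZ(j)\cap\mcE(f)$.
\end{lem}
\begin{proof}
We use Serre's tensor construction, in the coordinates of \cite{mih1}. Identify $\mcO_F\otimes_\mcO X$ with $X\times X$ by the basis $1,\tau$. The matrix $\psi=\left(\begin{smallmatrix}1&\tau\\ 1&-\tau\end{smallmatrix}\right)$ is an $\mcO_F$-linear isomorphism from its special fiber to $\mbX_2$. It pulls the polarization back to $\diag(2\lambda,-2\tau^2\lambda)$, which lifts. This defines a morphism $\Spf R\to\mcN_2$. It is a monomorphism, since a lift $X_1\times X_1\to X_2\times X_2$ of the identity has a lift $X_1\to X_2$ of the identity as an entry. Both sides are isomorphic to $\Spf W[[t]]$, so it is an isomorphism.

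Now examine \eqref{locus} block by block. The terms $\tau\mu$ and $\tau\nu$ belong to the $\mcO_F$-actions and lift everywhere. The lower left block of $\tilde x$ is dual to the upper right one up to sign. What remains is
$$\psi^{-1}\begin{pmatrix}f_2&\varpi f_1\\ \varpi f_1&f_2\end{pmatrix}\psi=\begin{pmatrix}f&\\ &f\end{pmatrix},\qquad \psi^{-1}\begin{pmatrix}\varpi j_1\\ j_2\end{pmatrix}=\frac12\begin{pmatrix}j\\ -j\tau^{-1}\end{pmatrix}.$$
The claim follows because $\tau$ is an automorphism of $\mcY$.
\end{proof}

For effective divisors $\mcC,\mcC'$ on $\Spf R$ with equations $G,G'$, put $\mcC\cdot\mcC'=\len R/(G,G')$. This is additive in each argument. The \emph{degree} $\deg\mcC=\deg G$ is the $t$-adic order of $G$ modulo $\pi$. In the rest of this subsection, $j$ and $f=-f^*$ are arbitrary non-zero elements of $\mcO_D$, of valuations $m=v_D(j)$ and $r=v_D(f)$.

\begin{lem}\label{lemdeg}
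We have $\deg\mcZ(j)=\sum_{i=0}^m q^i$ and $\deg\mcE(f)=\sum_{i=0}^r q^{\lfloor i/2\rfloor}$.
\end{lem}
\begin{proof}
If $m=0$, then $j$ lifts exactly where $X$ is $\mcY$ with its framing changed by $j$. So $\mcZ(j)\cong\Spf W$ has degree $1$. If $r\leq 1$, then $\mcO[f]$ is the ring of integers of $K=F_0(f)$. A $B$-point of $\mcE(f)$ amounts to a $W$-algebra map $\mcO_{\breve K}\to B$, given by the action on the Lie algebra, and a deformation of $\mbY$ as a formal $\mcO_K$-module of height $1$. So $\mcE(f)\cong\Spf\mcO_{\breve K}$ has degree $r+1$.

We continue by induction, working over $\mbF[[t]]$. The $q$-Frobenius twist $X'$ of $X$ is its base change along $t\mapsto t^q$. Writing $[\pi](\xi)=V(\xi^q)$ defines the Verschiebung $V:X'\to X$. It has $\Lie(V)=t$ and reduces to a uniformizer $\Pi$ of $\mcO_D$. By Lemma \ref{lemkey},
\begin{equation}\label{step}
I(\phi;X_1,X')=(t^d)\text{ with }d\geq 2\quad\Longrightarrow\quad I(\Pi\phi;X_1,X)=(t^{d+1}).
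\end{equation}
If $\deg\mcZ(j)=d$, then $I(j;\mbY,X')=(t^{qd})$ by base change, and \eqref{step} gives
$$\deg\mcZ(\Pi j)=qd+1.$$
If $\deg\mcE(f)=d$, then likewise $I(f;X',X')=(t^{qd})$ and $I(\Pi f;X',X)=(t^{qd+1})$. The last ideal equals $I(f\Pi^*;X,X')$ by \eqref{dual}. A second application of \eqref{step} gives
$$\deg\mcE(\Pi f\Pi^*)=qd+2.$$
Every element of valuation $\geq 1$ has the form $\Pi j$, and every traceless element of valuation $\geq 2$ has the form $\Pi f\Pi^*$. The stated sums satisfy the same recursions.
\end{proof}

Consider the effective divisors $\mcZ^\circ(j)=\mcZ(j)-\mcZ(j/\pi)$ and $\mcE^\circ(f)=\mcE(f)-\mcE(f/\pi)$. The first has degree $\delta_m$, where $\delta_0=1$ and $\delta_m=q^m+q^{m-1}$ for $m\geq 1$.

\begin{lem}\label{lemeis}
Let $\mcC$ be $\mcZ^\circ(j)$ with $m\geq 1$ or $\mcE^\circ(f)$ with $r\geq 1$. Then $\mcC\cdot\mcC'=\deg\mcC'$ for every effective divisor $\mcC'$ with $\deg\mcC'<\deg\mcC$.
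\end{lem}
\begin{proof}
Write $\phi$ for $j$ or $f$, let $H$ be an equation of $\mcC$, and let $\mfm=(\pi,t)$. We claim that $H$ is Eisenstein, meaning that $\pi\in(H)+\mfm^2$.

If $v_D(\phi)=1$, then over $R/(H)$ the uniformizer $N(\phi)$ of $\mcO$ is the product of the two non-units $\Lie(\phi^*)$ and $\Lie(\phi)$, which gives the claim. If $v_D(\phi)\geq 2$, write $I(\phi/\pi)=(G)$ with $0\neq G\in\mfm$, so that $I(\phi)=(GH)$. Lemma \ref{lemkey} for $\alpha=\pi$ reads $(GH,G^2)=(\pi G,G^2)$. Hence $\pi=w_1H+w_2G$ for some $w_1,w_2\in R$. Lemma \ref{lemdeg} shows that $\deg GH>q\deg G$, so $\deg H>\deg G$. Reducing modulo $\pi$, we find $w_2\in\mfm$, and the claim follows.

Thus $R/(H)$ is a discrete valuation ring with uniformizer $t$, in which $\pi$ has valuation $\deg\mcC$. An equation of $\mcC'$ is a unit times $t^{\deg\mcC'}$ plus a multiple of $\pi$. So it has valuation $\deg\mcC'$.
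\end{proof}

\begin{prop}\label{propgeo}
We have
$$\mcZ^\circ(j)\cdot\mcE(f)=\begin{cases}\sum_{i=0}^k\min\{2q^i,\delta_m\}&\text{if } r=2k+1,\\[2pt] q^k+2\sum_{i=0}^{k-1}q^i&\text{if } r=2k<2m.\end{cases}$$
\end{prop}
\begin{proof}
In the first case, $\mcE(f)$ is the sum of the divisors $\mcE^\circ(\pi^{i-k}f)$ for $0\leq i\leq k$. Their degrees $2q^i$ differ from $\delta_m$. For each $i$, apply Lemma \ref{lemeis} with $\mcC$ the divisor of larger degree. In the second case, the right hand side is $\deg\mcE(f)$. It is less than $2q^k<\delta_m$, so the lemma applies directly.
\end{proof}

\subsection{Analytic side}
We return to the elements $j,f,a,c$ attached to $x$. Let
$$C=\mcO[\theta]/(\theta^2-2a\theta-c).$$
For $m\geq 0$, we define two generating polynomials,
$$P_m(T)=\sum_{\mfa\,\ni\,\pi^m\theta}T^{\len C/\mfa},\qquad Q_m(T)=\sum_{i\geq 0}\#\{\rho\in\mcO/\pi^i\mid \rho^2-2a\rho-c=\pi^m\rho=0\}\,T^i.$$
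Here $\mfa$ runs through ideals of $C$ and lengths are taken over $\mcO$. The sums are finite because $c\neq 0$. We set $P_{-1}=Q_{-1}=0$.

\begin{lem}\label{lemorb}
For $m=v_D(j)$, we have $O_y(s)=P_m(-q^s)$. For all $m\geq 0$, we have $P_m=Q_m+T^2P_{m-1}$.
\end{lem}
\begin{proof}
Identify the row vector $(w_1,w_2)\in F_0^2$ with $w_1\theta+w_2\in C\otimes F_0$. The upper left block of $\tau^{-1}y$ then acts from the right as multiplication by $\theta+\mu-a$. A coset $hGL_2(\mcO)$ corresponds to the lattice $\mfa$ spanned by the rows of $h^{-1}$. By \eqref{match}, the matrix $h^{-1}yh$ is integral if and only if $\theta\mfa\subset\mfa$, the coordinate $w_1$ is integral on $\mfa$, and $\pi^m\theta\in\mfa$. The first coordinate of $\theta(w_1\theta+w_2)$ is $2aw_1+w_2$, so the first two conditions say that $\mfa$ is an ideal of $C$. Since $v(\det h)=-\len C/\mfa$, the first claim follows.

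The ideals contained in $\pi C$ contribute $T^2P_{m-1}$ to $P_m$. For any other ideal, $C/\mfa$ is generated by $1$ as an $\mcO$-module. So it equals some $\mcO/\pi^i$, and $\mfa$ is determined by the image $\rho$ of $\theta$. These ideals contribute $Q_m$.
\end{proof}

\begin{prop}\label{propcomp}
For all $m\geq 0$, we have $Q_m(-1)=0$. For $m=v_D(j)$,
$$Q_m'(-1)+Q_{m-1}'(-1)=\mcZ^\circ(j)\cdot\mcE(f).$$
\end{prop}
\begin{proof}
Suppose first that $v(a)\geq m$. Then $Q_m$ and $Q_{m-1}$ do not change if we replace $a$ by $0$, because $\pi^m\rho=0$ implies $a\rho=0$. Nor does $\mcZ^\circ(j)\cap\mcE(f)$ when $m=v_D(j)$. Indeed, by \eqref{ab} the element $f$ changes by
$$j\tau aj^{-1}=j\cdot\frac{\tau a}{N(j)}\cdot j^*,$$
which lifts over $\mcZ(j)$ to a composition $X\to\mcY\to\mcY\to X$.

So we may assume that $a=0$ or $v(a)<m$. Put $l=v(c)$, which is odd. Then
$$r=v_D(f)=v(a^2+c)=\min\{2v(a),l\}$$
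is odd or less than $2m$. These are the two cases of Proposition \ref{propgeo}. In both, for $i\leq r$ the congruence
\begin{equation}\label{cong}
(\rho-a)^2\equiv a^2+c\pmod{\pi^i}
\end{equation}
just says that $v(\rho)\geq i/2$. So for $i\leq r$ and any $m'\geq 0$, the coefficient of $T^i$ in $Q_{m'}$ is $q^{\min\{\lfloor i/2\rfloor,m'\}}$.

\smallskip
\emph{Case $r=2k+1$.} For $i>r$, the congruence \eqref{cong} has no solution. Therefore
$$Q_{m'}=(1+T)\sum_{i=0}^k q^{\min\{i,m'\}}T^{2i},\qquad Q_{m'}'(-1)=\sum_{i=0}^k q^{\min\{i,m'\}}.$$
In the sum $Q'_m(-1)+Q'_{m-1}(-1)$, the index $i$ contributes $2q^i$ if $i<m$ and $\delta_m$ otherwise. This is $\min\{2q^i,\delta_m\}$, as required.

\smallskip
\emph{Case $r=2k<2m$.} By its Newton polygon, $\theta^2-2a\theta-c$ has two roots in $\mcO$, of valuations $k$ and $l-k>k$. For $i=2k+d$ with $d\geq 1$, the solutions of \eqref{cong} are the classes of these two roots modulo $\pi^{k+d}$. Each class has $q^k$ elements in $\mcO/\pi^i$. Let $m'\geq k$. Then $\pi^{m'}\rho$ is constant on each class. It vanishes on the first if and only if $d\leq m'-k$, and on the second if and only if $d\leq m'+l-3k$. Therefore
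$$Q_{m'}=(1+T)\sum_{i=0}^{k-1}q^iT^{2i}+q^kT^{2k}\Big(1+\sum_{d=1}^{m'-k}T^d+\sum_{d=1}^{m'+l-3k}T^d\Big).$$
Since $l$ is odd, exactly one of the last two sums has an odd number of terms. So $Q_{m'}(-1)=0$. Taking $m'=m$ and $m'=m-1$, we get
$$Q_m-TQ_{m-1}=(1+T)\Big((1-T)\sum_{i=0}^{k-1}q^iT^{2i}+q^kT^{2k}\Big).$$
Differentiation at $T=-1$ gives $Q'_m(-1)+Q'_{m-1}(-1)=q^k+2\sum_{i=0}^{k-1}q^i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=v_D(j)$. Since all $Q_i$ vanish at $-1$, Lemma \ref{lemorb} gives $O_y(0)=0$ and
$$-\omega(y)\,\partial O_y=\log(q)\,P_m'(-1)=\log(q)\sum_{i=0}^m Q_i'(-1).$$
Dividing $j$ by $\pi$ lowers $v_D(j)$ by $2$ and does not change $a$ and $c$. So Proposition \ref{propcomp} and Lemma \ref{lemserre} yield
$$\sum_{i=0}^m Q_i'(-1)=\sum_{0\leq i\leq m/2}\mcZ^\circ(\pi^{-i}j)\cdot\mcE(f)=\mcZ(j)\cdot\mcE(f)=\len(\Delta\cap\Delta_x).$$
In particular this length is finite. This proves the assertions about $\mfu$, and those about $U$ follow from Theorem \ref{thmreduct}.
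\end{proof}

\begin{rmk}\label{rmkcredit}
Several intermediate results above have earlier versions. The obstruction $o(\phi)$ in Lemma \ref{lemkey} is used in \cite[\S 3]{KR} and \cite{howard} to show that special cycles are divisors. The first formula of Lemma \ref{lemdeg} is due to Zink, who proves it with displays \cite[\S 8]{KR}, and the second to Keating \cite{keating}. The claim in the proof of Lemma \ref{lemeis} is a form of the regularity of difference divisors, established by Terstiege \cite{terstiege} and, by deformation theory, by B.~Zhu \cite{zhu}.

The divisors $\mcZ^\circ(j)$ and $\mcE^\circ(f)$ are in fact the quasi-canonical divisors coming from \cite{gross}, although we did not need this. Their intersection numbers for different levels appear in \cite{KR,li}. Proposition \ref{propgeo} recovers the formula of Gross and Keating that is quoted in \cite{mih1}; a different proof of it is given by Q.~Li \cite{li}. Finally, the congruences that define $Q_m$, and the comparison of two consecutive terms with one divisor, follow \cite{mih1}.
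\end{rmk}

\end{document}
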